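\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Inj}{Inj}
\newcommand{\Injn}{\operatorname{Inj\text{-}nil}}
\newcommand{\HOM}{\underline{\Hom}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\nil}{\mathrm{nil}}
\newcommand{\ot}{\otimes}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{A short proof of non-homogeneous Koszul duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $U$ be a filtered algebra over a semisimple ring whose associated graded algebra $A$ is Koszul. Bellamy, Castellan and Goodbody identified the unbounded derived category of $U$ with a quotient of the homotopy category of injective modules over the dual curved dg-algebra $A^!$. We give a short proof of their theorem. The unit and the counit of the Koszul adjunction are both controlled by a single map, which is shown to be a quasi-isomorphism by cancelling leading terms. No truncations, inverse limits or spectral sequences are used. We also obtain short proofs of the refinements for bounded above complexes, for $A$ of finite global dimension, and for $A^!$ Noetherian.
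\end{abstract}

\maketitle

\section{Introduction}

Koszul duality compares modules over a Koszul algebra $A$ with modules over its quadratic dual $A^!$. In the form given by Beilinson, Ginzburg and Soergel \cite{BGS}, it concerns complexes of graded modules subject to boundedness conditions. Many algebras in representation theory are not graded, but are filtered deformations $U$ of a Koszul algebra. Positselski \cite{P1} showed that such a deformation is encoded by a differential and a curvature element on $A^!$.

Modules over a curved dg-algebra have no cohomology, so one has to decide what should replace their derived category. Positselski \cite{P2,P3} uses the coderived category of comodules, which for $A^!$ means locally nilpotent modules, and proves that it is equivalent to $D(U)$. For zero curvature, related equivalences are due to Fl{\o}ystad \cite{Flo} and to Lef\`evre-Hasegawa \cite{Lef,Kel}. More recently, Bellamy, Castellan and Goodbody \cite{BCG} described $D(U)$ in terms of all injective curved $A^!$-modules, locally nilpotent or not.

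The purpose of this paper is to simplify the proof of their result. The three theorems below are \cite[Theorems~1.1--1.3]{BCG}, in the same generality. Our contribution is the argument, which relies on no result of \cite{BCG} and on no earlier derived equivalence.

\subsection{The equivalence}

Let $U$ be a non-homogeneous quadratic algebra over a semisimple algebra $k$, and suppose that $A=\gr U$ is Koszul. The twisted bimodule $T=U\ot_k A^!$ defines adjoint functors $F=T\ot_{A^!}-$ and $G=\HOM_U(T,-)$ between curved $A^!$-modules and complexes of $U$-modules. The \emph{socle} $S(N)$ of a curved module $N$ consists of the elements killed by the positive part of $A^!$. It is a complex. Let $K(\Inj A^!)$ be the homotopy category of curved modules that are injective as graded modules, and let $\cN$ be the subcategory of those with acyclic socle.

\begin{thm}\label{thm:main}
The functors $F$ and $G$ induce mutually inverse triangulated equivalences
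\[
D(U)\simeq K(\Inj A^!)/\cN .
\]
\end{thm}

\begin{thm}\label{thm:bounded}
Every bounded above object of $\cN$ is zero, and $F$ and $G$ induce inverse equivalences $D^-(U)\simeq K^-(\Inj A^!)$. If $A$ has finite global dimension, then $\cN=0$ and they induce inverse equivalences $D(U)\simeq K(\Inj A^!)$.
\end{thm}

Write $K(\Inj A^!)_\nil$ for the subcategory of objects isomorphic to a locally nilpotent module, and $\bG(M)$ for the largest locally nilpotent submodule of $G(M)$.

\begin{thm}\label{thm:noeth}
Suppose that $A^!$ is graded left Noetherian. Then $\cN\cap K(\Inj A^!)_\nil=0$, the inclusion $\bG(M)\subset G(M)$ is an isomorphism in $K(\Inj A^!)/\cN$, and $F$ and $\bG$ induce inverse equivalences $D(U)\simeq K(\Inj A^!)_\nil$.
\end{thm}

The proof of Theorem~\ref{thm:main} in \cite{BCG} has two independent halves. The first shows that the counit $\varepsilon_M\colon FG(M)\to M$ is a quasi-isomorphism \cite[\S4.3]{BCG}. Following Fl{\o}ystad, it passes from modules to bounded, bounded above and finally unbounded complexes, using a colimit and then a Mittag-Leffler argument. The second shows that the inclusion $\iota_I\colon S(I)\to F(I)$ is a quasi-isomorphism for injective $I$ \cite[\S\S4.4--4.5]{BCG}. It computes Ext groups over $A^!$ and then applies the Eilenberg--Moore comparison theorem to two spectral sequences.

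We make two simplifications. First, $SG(M)=M$ as complexes, and under this identification the counit $\varepsilon$ and the unit $\eta$ satisfy
\[
\varepsilon_M\circ\iota_{G(M)}=\mathrm{id}_M,\qquad S(\eta_I)=\iota_I .
\]
So the statement about $\iota$ implies the whole theorem, and the first half is not needed. Second, that statement has a direct proof. One checks its graded version on coinduced modules, where it is the exactness of the Koszul complex of $A$, and then cancels leading terms. The induction takes place on the filtration degree of a single element, which is finite however unbounded the module may be. In particular, we never use that $A^!$ is Koszul.

Several ingredients have appeared before. The statement about $\iota$ is \cite[Theorem~4.18]{BCG}. The equality $SG(M)=M$ is used on cohomology in \cite[Lemma~4.19]{BCG}, and the inclusion $M\to FG(M)$ is used for complexes concentrated in one degree in \cite[Lemma~4.12]{BCG}. Acyclicity criteria for cofree dg-modules in terms of the socle go back to \cite[\S5]{Flo}. The principle that weak equivalences between cofree objects are detected on primitive elements is familiar from $A_\infty$-theory \cite{Lef}.

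\subsection{Examples}

The hypotheses hold for Weyl algebras and for enveloping algebras of finite-dimensional Lie algebras, where $k$ is a field. Allowing $k$ to be semisimple adds symplectic reflection algebras, graded Hecke algebras and deformed preprojective algebras of non-Dynkin quivers; see \cite[\S3]{BCG}. In these cases $\cN=0$. The quotient is necessary in general, as observed in \cite[Example~4.24]{BCG}. For the dual numbers over a field $\Bbbk$ one has $A^!=\Bbbk[x]$, and $\Bbbk[x,x^{-1}]$ with zero differential is a non-zero object of $\cN$.

\subsection{Structure of the paper}

Section~\ref{sec:algebras} fixes conventions and recalls the Koszul complex and the curved dual. The categories and functors are set up in Sections~\ref{sec:cdg} and~\ref{sec:functors}, and Theorem~\ref{thm:main} is proved in Sections~\ref{sec:qis} and~\ref{sec:proof}. The remaining subsections treat Theorems~\ref{thm:bounded} and~\ref{thm:noeth} and are not needed for Theorem~\ref{thm:main}.

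\section{Non-homogeneous Koszul algebras}\label{sec:algebras}

\subsection{Basic definitions and notation}

Fix a field $\Bbbk$, acting centrally on all rings and bimodules, and a finite-dimensional semisimple $\Bbbk$-algebra $k$. We write $\ot$ for $\ot_k$; it is exact in each variable. Modules are left modules by default.

Let $E$ be a finite-dimensional $k$-bimodule. A \emph{non-homogeneous quadratic algebra} is a quotient $U$ of the tensor algebra $T_k(E)$ by an ideal that meets $k\oplus E$ trivially and is generated by its intersection $R$ with $k\oplus E\oplus E^{\ot 2}$. We can write
\[
R=\{q+\alpha(q)+\beta(q)\mid q\in Q\}
\]
for a sub-bimodule $Q\subset E^{\ot2}$ and bimodule maps $\alpha\colon Q\to E$ and $\beta\colon Q\to k$. Let $U_p$ be the image of $\bigoplus_{i\le p}E^{\ot i}$ in $U$. Put $A_p=U_p/U_{p-1}$ and $A=\gr U=\bigoplus_{p\geq0}A_p$.

We assume throughout that $A$ is \emph{Koszul}: the module $k=A_0$ has a graded projective resolution whose $j$-th term is generated in degree $j$. Koszul algebras are quadratic \cite[Proposition~1.2.3]{BGS}, so $A=T_k(E)/(Q)$.

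\begin{rem}
One may instead assume that $T_k(E)/(Q)$ is Koszul. This is the same condition, since the Poincar\'e--Birkhoff--Witt theorem then gives $\gr U=T_k(E)/(Q)$; see \cite{P1,BG} and, over a base ring, \cite[Section~4]{P3}.
\end{rem}

\subsection{Homogeneous Koszul duality}

Put $Q_0=k$, $Q_1=E$ and
\[
Q_j=\bigcap_{s+t=j-2}E^{\ot s}\ot Q\ot E^{\ot t}\qquad (j\ge2).
\]
For $j\geq 1$ we have $Q_j\subset E\ot Q_{j-1}$, and we write elements of $Q_j$ as $e\ot q$, with summation understood. The only homological input to our proof is the following classical fact.

\begin{thm}[{\cite[Theorem~2.6.1]{BGS}}]\label{thm:koszul}
For a Koszul algebra $A$, the Koszul complex
\[
\cdots\to A\ot Q_2\xrightarrow{\partial}A\ot Q_1\xrightarrow{\partial}A\ot Q_0,\qquad \partial(a\ot e\ot q)=ae\ot q,
\]
is a resolution of $k$. That is, its only cohomology is $A_0\ot Q_0=k$.
\end{thm}

For a bimodule $W$, let $W^*$ be the space of right $k$-linear maps $W\to k$, with bimodule structure $(r\xi r')(w)=r\xi(r'w)$. For finite-dimensional bimodules we identify $W_1^*\ot W_2^*$ with $(W_2\ot W_1)^*$ by $(\xi_1\ot\xi_2)(w_2\ot w_1)=\xi_1(\xi_2(w_2)w_1)$. The quadratic dual of $A$ is
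\[
\Lambda=A^!=T_k(E^*)/(Q^\perp).
\]
The degree $j$ part of the ideal $(Q^\perp)$ is the annihilator of $Q_j$. Hence $\Lambda^j=Q_j^*$, and
\begin{equation}\label{eq:product}
(b\xi)(e\ot q)=b(\xi(e)q)\qquad (b\in\Lambda^{j-1},\ \xi\in E^*,\ e\ot q\in Q_j).
\end{equation}
Let $\sum_i x_i\ot\xi_i\in E\ot E^*$ be the tensor corresponding to the identity of $E$. It commutes with $k$, and
\begin{equation}\label{eq:dualbasis}
\sum_i x_i\,\xi_i(e)=e\qquad(e\in E).
\end{equation}

\subsection{Non-homogeneous duality}

Put $c=\beta\in Q^*=\Lambda^2$, and $d\xi=\xi\circ\alpha\in\Lambda^2$ for $\xi\in\Lambda^1$. By \cite{P1,P3}, the map $d$ extends to a $k$-bilinear graded derivation of $\Lambda$ of degree one, with
\[
d^2b=cb-bc,\qquad dc=0 .
\]
The curved dg-algebra $(\Lambda,d,c)$ is the \emph{Koszul dual} of $U$.

\section{Derived equivalences}

\subsection{The category of curved dg-modules}\label{sec:cdg}

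A \emph{curved module} is a $\Z$-graded $\Lambda$-module $N$ with an additive map $d$ of degree one such that
\[
d(bn)=(db)n+(-1)^{|b|}b\,dn,\qquad d^2n=cn .
\]
A map $f$ of degree $r$ is \emph{$\Lambda$-linear} if $f(bn)=(-1)^{r|b|}bf(n)$. Morphisms are $\Lambda$-linear maps of degree zero that commute with $d$. The null-homotopic ones are those of the form $dH+Hd$, with $H$ a $\Lambda$-linear map of degree $-1$. The homotopy category $K(\Lambda)$ is triangulated, with the usual shifts and cones.

We call a curved module \emph{injective} if its underlying graded module is injective. This class is closed under shifts and cones. So the objects of $K(\Lambda)$ isomorphic to an injective module form a triangulated subcategory $K(\Inj\Lambda)$. We always represent its objects by injective modules.

The socle of a graded module $N$ is $S(N)=\{n\in N\mid \Lambda^{\geq1}n=0\}$. If $N$ is curved, then $S(N)$ is stable under $d$ by the Leibniz rule, and is killed by $d^2=c$. Since $S$ respects homotopies, shifts and cones, it is an exact functor $K(\Lambda)\to K(k)$. Therefore
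\[
\cN=\{I\in K(\Inj\Lambda)\mid S(I)\text{ is acyclic}\}
\]
is a thick subcategory of $K(\Inj\Lambda)$. A morphism $f$ of $K(\Inj\Lambda)$ has its cone in $\cN$ exactly when $S(f)$ is a quasi-isomorphism.

\subsection{The adjoint functors}\label{sec:functors}

The constructions in this subsection are those of \cite[\S2]{Flo} and \cite[\S4.2]{BCG}; we record them with their signs. Grade the $(U,\Lambda)$-bimodule $T=U\ot\Lambda$ by the degree in $\Lambda$, and set
\[
d(u\ot b)=\sum_i ux_i\ot\xi_ib+u\ot db .
\]
This map is $U$-linear, and $d(tb)=(dt)b+(-1)^{|t|}t\,db$. Expanding gives $d^2(u\ot b)=u\Theta b-u\ot bc$, where
\[
\Theta=\sum_{i,j}x_ix_j\ot\xi_j\xi_i+\sum_i x_i\ot d\xi_i+1\ot c\ \in\ U\ot Q^* .
\]
Regard $\Theta$ as a right $k$-linear map $Q\to U$. By \eqref{eq:product} and \eqref{eq:dualbasis}, it sends $q$ to the image of $q+\alpha(q)+\beta(q)$, which is zero. Thus $d^2t=-tc$ for all $t\in T$.

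It follows that for a curved module $N$ the tensor product $F(N)=T\ot_\Lambda N=U\ot N$ is a complex of $U$-modules, with
\begin{equation}\label{eq:dF}
d(u\ot n)=\sum_i ux_i\ot\xi_in+u\ot dn .
\end{equation}
Likewise, for a complex $M$ of $U$-modules, $G(M)=\HOM_U(T,M)$ is a curved module. Here $G(M)^r=\prod_{j\geq0}\Hom_U(T^j,M^{r+j})$ and
\[
(bf)(t)=(-1)^{|b|(|f|+|t|)}f(tb),\qquad df=d\circ f-(-1)^{|f|}f\circ d .
\]
Both $F$ and $G$ are dg-functors, so they induce exact functors between $K(\Lambda)$ and $K(U)$. The tensor-hom adjunction $F\dashv G$ has unit and counit
\[
\eta_N(n)(t)=(-1)^{|n||t|}\,t\ot n,\qquad \varepsilon_M(t\ot f)=(-1)^{|t||f|}f(t).
\]

Write $1$ for $1\ot1\in T^0$, and consider the natural $k$-linear maps
\[
\iota_N\colon S(N)\to F(N),\quad n\mapsto1\ot n,\qquad\qquad \ev_M\colon SG(M)\to M,\quad f\mapsto f(1).
\]
By \eqref{eq:dF}, $\iota_N$ is an inclusion of complexes.

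\begin{lem}\label{lem:formal}
The curved module $G(M)$ is injective, $\ev_M$ is an isomorphism of complexes, and
\begin{equation}\label{eq:identities}
\varepsilon_M\circ\iota_{G(M)}=\ev_M,\qquad \ev_{F(N)}\circ S(\eta_N)=\iota_N .
\end{equation}
\end{lem}

\begin{proof}
Forget the differentials. For a graded $\Lambda$-module $L$, maps of degree zero satisfy
\[
\Hom_\Lambda(L,G(M))=\Hom_U(U\ot L,M)=\Hom_k(L,M).
\]
This is exact in $L$ because $k$ is semisimple, so $G(M)$ is injective.

An element $f$ lies in $SG(M)$ precisely when it vanishes on $T^{\geq1}$. Such an $f$ is a $U$-linear map on $T^0=U$, so $\ev_M$ is bijective. Moreover $f\circ d=0$, since $d(T)\subset T^{\geq1}$, so $\ev_M$ commutes with $d$. Finally, \eqref{eq:identities} says that $\varepsilon_M(1\ot f)=f(1)$ and $\eta_N(n)(1)=1\ot n$.
\end{proof}

\subsection{A quasi-isomorphism}\label{sec:qis}

For a graded $\Lambda$-module $N$, consider the sequence
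\begin{equation}\label{eq:sequence}
0\to S(N)\to N\xrightarrow{\delta}A_1\ot N\xrightarrow{\delta}A_2\ot N\xrightarrow{\delta}\cdots,\qquad \delta(a\ot n)=\sum_i ax_i\ot\xi_in,
\end{equation}
where $N=A_0\ot N$. We say that $N$ is \emph{$\delta$-exact} if this sequence is exact.

For a $k$-module $V$ and $m\in\Z$, let $J_m(V)$ be the coinduced graded module
\[
J_m(V)^{m-j}=\Hom_k(\Lambda^j,V),\qquad (bf)(b')=f(b'b).
\]
Its socle is $V$, in degree $m$. Every graded module $N$ has an embedding
\begin{equation}\label{eq:embedding}
N\hookrightarrow\prod_{m\in\Z}J_m(N^m),\qquad n\mapsto(b\mapsto bn).
\end{equation}
Products of graded modules are taken degreewise.

\begin{lem}\label{lem:graded}
The class of $\delta$-exact modules contains every $J_m(V)$, and is closed under direct sums, products and direct summands. In particular, it contains every injective graded module.
\end{lem}

\begin{proof}
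Since $\Lambda^j=Q_j^*$, there is an isomorphism $Q_j\ot V\to\Hom_k(\Lambda^j,V)$ sending $q\ot v$ to $b\mapsto b(q)v$. By \eqref{eq:product}, an element $\xi\in E^*$ then acts on $J_m(V)$ by $\xi(e\ot q\ot v)=\xi(e)q\ot v$. So \eqref{eq:dualbasis} gives
\[
\delta(a\ot e\ot q\ot v)=ae\ot q\ot v .
\]
Thus $(A\ot J_m(V),\delta)$ is the Koszul complex tensored with $V$. By Theorem~\ref{thm:koszul}, its only cohomology is $A_0\ot Q_0\ot V=S(J_m(V))$. Hence $J_m(V)$ is $\delta$-exact.

The sequence \eqref{eq:sequence} is natural in $N$. It commutes with direct sums and products, because each $A_p$ is a finitely generated projective right $k$-module. This gives the closure properties. If $N$ is injective, then \eqref{eq:embedding} splits, so $N$ is $\delta$-exact.
\end{proof}

\begin{prop}\label{prop:key}
Let $N$ be a curved module whose underlying graded module is $\delta$-exact, for instance an injective one. Then $\iota_N\colon S(N)\to F(N)$ is a quasi-isomorphism.
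\end{prop}

\begin{proof}
We show that $F(N)/S(N)$ is acyclic. Let $z\in F(N)$ be homogeneous with $dz\in S(N)$. Choose $p\geq0$ with $z\in U_p\ot N$, and let $\bar z$ be its class in $A_p\ot N$. By \eqref{eq:dF}, $dz$ lies in $U_{p+1}\ot N$, and its class in $A_{p+1}\ot N$ is $\delta\bar z$. Since $dz\in U_0\ot N$, we get $\delta\bar z=0$.

If $p>0$, exactness of \eqref{eq:sequence} gives $y\in U_{p-1}\ot N$, of degree $|z|-1$, with $\delta\bar y=\bar z$. Then $z-dy$ lies in $U_{p-1}\ot N$ and has the same differential as $z$. After $p$ such steps we may assume that $p=0$. Now $z\in N$ and $\delta z=0$, so $z\in S(N)$ by exactness again. The original $z$ was therefore a coboundary modulo $S(N)$.
\end{proof}

\subsection{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $I$ be an injective curved module and $M$ a complex of $U$-modules. By Lemma~\ref{lem:formal}, $G(M)$ is injective and the maps $\ev$ are isomorphisms. By Proposition~\ref{prop:key}, $\iota_I$ and $\iota_{G(M)}$ are quasi-isomorphisms.

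Hence $F$ sends $\cN$ to acyclic complexes, and $G$ sends acyclic complexes to $\cN$. So they induce exact functors between $K(\Inj\Lambda)/\cN$ and $D(U)$. The transformations $\eta$ and $\varepsilon$ descend to these quotients, since naturality for a morphism implies naturality for its inverse.

The identities \eqref{eq:identities} show that $\varepsilon_M$ and $S(\eta_I)$ are quasi-isomorphisms. Thus $\varepsilon_M$ is invertible in $D(U)$, and $\eta_I$ is invertible in $K(\Inj\Lambda)/\cN$.
\end{proof}

\subsection{Locally nilpotent modules}

For a graded module $N$, let $\Gamma(N)$ be the submodule of elements killed by $\Lambda^{\geq\ell}$ for some $\ell$. The module is \emph{locally nilpotent} if $\Gamma(N)=N$. If $N$ is curved, then $\Gamma(N)$ is stable under $d$ by the Leibniz rule. As $\Gamma$ respects homotopies, shifts and cones, it is an exact endofunctor of $K(\Lambda)$. Clearly $S\Gamma=S$.

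We call a graded or curved module \emph{nil-injective} if it is an injective object of the category of locally nilpotent graded modules. Let $K(\Injn\Lambda)$ be the subcategory of $K(\Lambda)$ of objects isomorphic to a nil-injective module.

\begin{lem}\label{lem:nil}
\leavevmode
\begin{enumerate}
\item If $I$ is injective, then $\Gamma(I)$ is nil-injective.
\item Every nil-injective module is $\delta$-exact.
\item We have $K(\Inj\Lambda)_\nil\subset K(\Injn\Lambda)$. If $\Lambda$ is graded left Noetherian, then every nil-injective module is injective, and this inclusion is an equality.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Any map from a locally nilpotent module to $I$ lands in $\Gamma(I)$.

(2) If $N$ is locally nilpotent, then \eqref{eq:embedding} lands in $\bigoplus_mJ_m(N^m)$. This sum is locally nilpotent, since each summand is bounded above. So a nil-injective $N$ is a direct summand of it, and Lemma~\ref{lem:graded} applies.

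(3) Suppose that an injective $I$ is isomorphic in $K(\Lambda)$ to a locally nilpotent $N$. Then $I\cong N=\Gamma(N)\cong\Gamma(I)$, and the inclusion follows from (1). Next, $J_m(V)$ is injective, since it represents the exact functor $L\mapsto\Hom_k(L^m,V)$. Over a graded left Noetherian ring, direct sums of injective graded modules are injective, by Baer's criterion. The splitting in (2) then shows that nil-injective modules are injective.
\end{proof}

The next statement is essentially \cite[Proposition~4.25]{BCG}. We replace the d\'evissage used there by a geometric series. The underlying fact, that the socle detects isomorphisms between injective comodules, is a standard form of Nakayama's lemma; see for instance \cite{P4}.

\begin{prop}\label{prop:contractible}
A nil-injective curved module $I$ with acyclic socle is zero in $K(\Lambda)$. In particular, $\cN\cap K(\Inj\Lambda)_\nil=0$.
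\end{prop}

\begin{proof}
Since $k$ is semisimple, $S(I)$ has a $k$-linear contracting homotopy $h$. The map $h$ is $\Lambda$-linear, because $\Lambda^{\geq1}$ acts by zero on $S(I)$. By nil-injectivity it extends to a $\Lambda$-linear map $H\colon I\to I$ of degree $-1$. Then
\[
\nu=1-(dH+Hd)
\]
is an endomorphism of the curved module $I$ that vanishes on $S(I)$.

If $\Lambda^{\geq\ell}n=0$ with $\ell\geq1$, then $\Lambda^{\geq\ell-1}n\subset S(I)$, and so $\Lambda^{\geq\ell-1}\nu(n)=0$. By induction, $\nu^\ell(n)=0$. Therefore $\sum_{r\geq0}\nu^r$ is a well-defined inverse of the null-homotopic map $1-\nu$, and $I$ is zero in $K(\Lambda)$. The last assertion follows from Lemma~\ref{lem:nil}(3).
\end{proof}

\subsection{Bounded above complexes and finite global dimension}

Let $K^-(\Inj\Lambda)$ be the subcategory of bounded above objects of $K(\Inj\Lambda)$.

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
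Bounded above modules are locally nilpotent. So bounded above objects of $\cN$ are zero, by Proposition~\ref{prop:contractible}. The formulas of Section~\ref{sec:functors} show that $F$ and $G$ preserve the property of being bounded above. Hence $G$ kills bounded above acyclic complexes, and the cone of $\eta_I$ is zero for $I\in K^-(\Inj\Lambda)$. Since $\varepsilon$ is always a quasi-isomorphism, $F$ and $G$ give inverse equivalences $D^-(U)\simeq K^-(\Inj\Lambda)$.

Theorem~\ref{thm:koszul} gives $\Tor_j^A(k,k)=Q_j$. If $A$ has finite global dimension, it follows that $\Lambda^j=Q_j^*$ vanishes for large $j$. Every module is then locally nilpotent, so $\cN=0$ and Theorem~\ref{thm:main} applies.
\end{proof}

\subsection{Relation to work of Positselski}

Positselski proves that $D(U)$ is equivalent to the coderived category of locally nilpotent curved modules, and identifies the latter with $K(\Injn\Lambda)$ \cite[Corollary~6.18 and Theorem~8.17]{P3}. The argument of Section~\ref{sec:proof} gives the resulting equivalence directly, with no Noetherian hypothesis.

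Put $\bG=\Gamma G$. An element of $G(M)$ is killed by $\Lambda^{\geq\ell}$ exactly when it vanishes on $T^{\geq\ell}$. So $\bG(M)^r=\bigoplus_{j\geq0}\Hom_U(T^j,M^{r+j})$, which is the definition used in \cite{BCG}.

\begin{thm}[Positselski]\label{thm:pos}
The functors $F$ and $\bG$ induce inverse equivalences $D(U)\simeq K(\Injn\Lambda)$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:nil}(1), $\bG(M)$ is nil-injective. Its socle is $SG(M)\cong M$, so $\bG$ kills acyclic complexes by Proposition~\ref{prop:contractible}.

For a nil-injective $I$, the unit $\eta_I$ lands in $\bG F(I)$. Restricting $\varepsilon_M$ to $F\bG(M)$, we see that \eqref{eq:identities} holds with $\bG$ in place of $G$. By Lemma~\ref{lem:nil}(2), Proposition~\ref{prop:key} applies to $I$ and to $\bG(M)$. Hence $F\bG(M)\to M$ is a quasi-isomorphism, and the cone of $I\to\bG F(I)$ has acyclic socle. This cone is nil-injective, so it is zero by Proposition~\ref{prop:contractible}.
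\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:noeth}]
The intersection is zero by Proposition~\ref{prop:contractible}. By Lemma~\ref{lem:nil}(3) we have $K(\Inj\Lambda)_\nil=K(\Injn\Lambda)$, so the equivalence is that of Theorem~\ref{thm:pos}. The natural inclusion $\bG(M)\subset G(M)$ is a morphism of injective curved modules which is the identity on socles. It is therefore invertible in $K(\Inj\Lambda)/\cN$.
\end{proof}

\end{document}
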